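\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Explaining $R_{D^{(*)}}$ at $R_K=1$ with vector leptoquarks:\\ sharp mass bounds for an arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess in $R_{D^{(*)}}$ can be attributed to a vector leptoquark, while $R_K$ now agrees with the standard model. Existing analyses either treat the leptoquark couplings as free or choose a gauge group. We find, at tree level, the range of leptoquark masses for which this explanation exists in a renormalizable theory with any gauge group, scalar sector, fermion mixing and number of $U_1$ leptoquarks. If the fermions are colour singlets and triplets and lepton flavour is conserved, the range ends exactly at $(g_c/g_s)M_0$. Here $g_c$ is the combined coupling of all colour-octet gauge bosons, and $M_0=2.04$ TeV for the 2025 world average. Lepton flavour violation relaxes the bound by at most $1.1\%$. A heavier leptoquark does not always require a massive octet. With colour-sextet fermions and no such octet the exact endpoint is $\sqrt2M_0$, and we construct an $SU(4)$ model that reaches it. Finally, we bound the mass of the octet from above for every scalar sector without a $(6,1,4/3)$ field, with the optimal constant when there is a single leptoquark multiplet.
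\end{abstract}
\maketitle

\section{Introduction}

The gauge interactions of the standard model (SM) do not distinguish the three lepton families. Semileptonic $B$ decays test this through the ratios
\be
R_{D^{(*)}}=\frac{{\rm Br}(\bar B\to D^{(*)}\tau\bar\nu)}{{\rm Br}(\bar B\to D^{(*)}l\bar\nu)},\qquad
R_K=\frac{{\rm Br}(B^+\to K^+\mu^+\mu^-)}{{\rm Br}(B^+\to K^+e^+e^-)},
\ee
where $l=e,\mu$. The 2025 world averages \cite{hflav} are
\be
R_D=0.358\pm0.024,\qquad R_{D^*}=0.281\pm0.011, \label{data}
\ee
against the SM values $0.296\pm0.004$ and $0.254\pm0.005$. Later measurements have weakened the tension, which a recent review puts near $2\sigma$ \cite{shi}. We therefore give our results as functions of the excess and use (\ref{data}) as a reference point. The earlier deficit in $R_K$ has disappeared, and LHCb finds $R_K=0.949^{+0.042}_{-0.041}\pm0.022$ \cite{RK}.

Sahoo, Mohanta and Giri \cite{SMG} studied the vector leptoquarks (LQs) $U_1=(3,1,2/3)$ and $U_3=(3,3,2/3)$. They set the mass to 1 TeV, bounded products of couplings with rare decays, and obtained ranges for $R_K$ and $R_{D^{(*)}}$ that overlapped the data of the time. Related proposals were made in \cite{early}. Subsequent fits singled out $U_1$ \cite{fits}, and a current effective-theory analysis is given in \cite{balta}.

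In a renormalizable theory a vector LQ is a gauge boson, and its couplings are not free. Two kinds of completion have been studied in detail. One extends the Pati--Salam model \cite{PS} by vector-like fermions \cite{CCL,IKOO}. The other is the ``4321'' model \cite{DGN,MFV}, which permits a larger coupling and contains a massive colour octet, the coloron. The work closest to ours is that of Baker {\it et al.} \cite{baker}. From the closure of the algebra they identified the smallest gauge group containing $U_1$, noted that its LQ coupling equals $g_s$, and argued that a realistic model needs the next larger group and hence a coloron. References \cite{DGN,MFV} found that this coloron does not decouple for scalars in tensor representations of low rank. These arguments concern particular groups and representations. The model-independent bound from partial-wave unitarity is much weaker, about 9 TeV \cite{DN}.

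In this paper the gauge group is arbitrary. We obtain three results.
\begin{enumerate}
\item For colour-singlet and colour-triplet fermions, we find the exact upper end of the range of LQ masses for which $U_1$ exchange reproduces $R_D$, $R_{D^*}$ and $R_K=1$. It does not grow with the number of LQs. Without a coloron it is $M_0=2.04$ TeV, and a heavier LQ implies a sharp lower bound on the coloron coupling.
\item Colour-sextet fermions raise the endpoint without a coloron to exactly $\sqrt2M_0$. It is reached with the smallest gauge group of Ref.~\cite{baker}.
\item The coloron needed in the first case cannot be made arbitrarily heavy unless the theory has a $(6,1,4/3)$ scalar. For a single LQ multiplet we find the optimal bound on its mass.
\end{enumerate}
The identities we start from are the tree-unitarity sum rules of spontaneously broken gauge theories \cite{unit,GHW}. What we add is to project them onto colour channels in which the unknown terms have a definite sign, and to show that the resulting inequalities can be saturated.

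The paper is organized as follows. Section II gives the effective Hamiltonian and defines the class of theories. Section III derives the constraint on the LQ couplings. In section IV we apply it to $B\to D^{(*)}\tau\bar\nu$ and construct the extremal models. Section V treats the coloron mass, and section VI concludes. Two calculations needed in section V are in the appendices.

\section{Effective Hamiltonian for the $b\to c\tau\bar\nu_l$ process}

With left-handed neutrinos of flavour $l=e,\mu,\tau$, vector LQs generate two operators \cite{sakaki},
\be
{\cal H}_{eff}=\frac{2V}{v^2}\sum_l\Big[(\delta_{l\tau}+C_V^l)(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_{lL})
+C_S^l(\bar c_Lb_R)(\bar\tau_R\nu_{lL})\Big].
\ee
Here $v=246.2$ GeV, and $V\equiv V_{cb}=0.041$ is taken real. We assume throughout that the excess comes from these operators and that the $e$ and $\mu$ modes have their SM rates. Matching is done at tree level and to leading order in $v$ over the heavy masses.

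\subsection{Contribution of vector leptoquark exchange}

We allow any number of mass eigenstates, labelled by $j$, with masses $M_j$ and interactions
\be
{\cal L}=\sum_j\big(\bar Q\,h_{1j}\gamma^\mu L+\bar d_R\,h_{Rj}\gamma^\mu l_R\big)U_{1j\mu}
+\sum_j\bar Q\,h_{3j}\,\boldsymbol\sigma\gamma^\mu L\cdot{\bf U}_{3j\mu}+{\rm h.c.} \label{lag}
\ee
The couplings are complex $3\times3$ matrices. Let $|b\ra$ and $|c\ra$ be the unit vectors in the flavour space of quark doublets that contain $b_L$ and $c_L$, so that $\la c|b\ra=V$. The known matching conditions \cite{sakaki,SMG} read
\begin{align}
C_V^l&=\frac{v^2}{2V}\Big[\sum_j\frac{\la c|h_{1j}|l\ra\la b|h_{1j}|\tau\ra^*}{M_j^2}
-\sum_j\frac{\la c|h_{3j}|l\ra\la b|h_{3j}|\tau\ra^*}{M_j^2}\Big],\label{CV}\\
C_S^l&=-\frac{v^2}{V}\sum_j\frac{\la c|h_{1j}|l\ra\,(h_{Rj}^{b\tau})^*}{M_j^2}.\label{CS}
\end{align}
The remaining vector LQ, $V_2=(\bar3,2,5/6)$, contributes only to $C_S^l$. Our upper bounds hold for arbitrary $C_S^l$, so they allow any number of $V_2$ fields.

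\subsection{Embedding in a gauge theory}

Let $\mathfrak g$ be any compact gauge algebra, broken to that of the SM by scalar vacuum expectation values. We normalize the gauge fields canonically and absorb the gauge couplings into the hermitian generators $t_A$. Declaring the $t_A$ orthonormal defines an inner product on the complexified algebra, with
\be
([A,B],C)=(B,[A^\dagger,C]). \label{inv}
\ee
A colour-triplet vector enters the covariant derivative as $U^\alpha X_\alpha+{\rm h.c.}$, where $X_1,X_2,X_3$ are orthonormal and transform as a triplet.

We write all fermions, light and heavy, as left-handed fields. We call the fermion content {\it ordinary} if it has only colour singlets, triplets and antitriplets,
\be
F=F_1\oplus({\bf3}\otimes F_3)\oplus(\bar{\bf3}\otimes F_{\bar3}).
\ee
The multiplicity spaces $F_1,F_3,F_{\bar3}$ may carry any electroweak charges.

Let $t_n^a$ ($a=1,\dots,8$) be the generators of the colour-octet gauge bosons. The gluon is $n=0$, and those with $n\ge1$ are the colorons. On coloured fermions $t_n^a$ acts as $T^a\otimes\gamma_n$, where $T^a$ is the colour generator and $\gamma_n$ is hermitian and block diagonal on $F_3\oplus F_{\bar3}$. In particular $\gamma_0=g_s$. We define
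\be
g_c^2=\Big\|\sum_{n\ge0}\gamma_n^2\Big\|=g_s^2+g_G^2,\qquad g_G^2=\Big\|\sum_{n\ge1}\gamma_n^2\Big\|, \label{gc}
\ee
where the norm of a matrix is its largest singular value. Thus $g_G$ is the largest combined coloron coupling of any fermion, and $g_c=g_s$ if there is no coloron.

\section{Constraint on leptoquark couplings from gauge invariance}

\subsection{The octet sum rule}

Let $X_\alpha$ be any orthonormal colour triplet of generators. It need not be a mass eigenstate. Colour covariance fixes its action on ordinary fermions in terms of three matrices $h,k,\bar h$:
\be
X_\alpha\,\ell=e_\alpha\otimes h\ell,\quad
X_\alpha(e_\beta\otimes q)=\epsilon_{\alpha\beta\gamma}\,\bar e^\gamma\otimes kq,\quad
X_\alpha(\bar e^\beta\otimes\bar q)=\delta_\alpha^\beta\,\bar h\bar q. \label{blocks}
\ee
Here $\ell\in F_1$, $q\in F_3$, $\bar q\in F_{\bar3}$, and $e_\alpha,\bar e^\alpha$ are colour basis vectors. Whatever the fermion mixing, the left-handed couplings in (\ref{lag}) are submatrices of $h$. The right-handed ones are submatrices of $-\bar h^T$.

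Set $W_{\alpha\beta}=[X_\alpha,X_\beta^\dagger]$. The element $W_{12}$ is pure octet, so
\be
W_{12}=\frac12\sum_nf_n\,(t_n^1+it_n^2),\qquad \|W_{12}\|^2=\frac{f^2}{2},\qquad f^2\equiv\sum_nf_n^2. \label{fn}
\ee
The $f_n$ are the couplings of the octets to a pair of LQs. They are real because $W_{\alpha\beta}^\dagger=W_{\beta\alpha}$. For the gluon, (\ref{inv}) gives
\be
f_0=(t_0^1+it_0^2,W_{12})=([t_0^1+it_0^2,X_2],X_1)=g_s .
\ee
From (\ref{blocks}) we have $X_1X_2^\dagger(e_2\otimes q)=e_1\otimes hh^\dagger q$ and $X_2^\dagger X_1(e_2\otimes q)=-e_1\otimes k^\dagger kq$. Comparing with (\ref{fn}), and repeating the step on $\bar e^1\otimes\bar q$, gives
\be
hh^\dagger+k^\dagger k=\frac\kappa2\ \ {\rm on}\ F_3,\qquad
\bar h^\dagger\bar h+kk^\dagger=\frac\kappa2\ \ {\rm on}\ F_{\bar3},\qquad
\kappa\equiv\sum_nf_n\gamma_n . \label{sumrule}
\ee
The antisymmetry of $\epsilon_{\alpha\beta\gamma}$ has cancelled the minus sign of the commutator, so both terms on each left-hand side are positive. Without a coloron $\kappa=g_s^2$, and therefore $\|h\|,\|\bar h\|\le g_s/\sqrt2$ for every gauge group.

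\subsection{Theories with colorons}

We now show that $\|\kappa\|\le g_c^2$ in general. The generators that act trivially on all fermions form an ideal, whose orthogonal complement is also an ideal. Projecting $X_\alpha$ onto the complement leaves $h,k,\bar h$ unchanged and does not increase its norm. We may therefore assume that $\mathfrak g$ acts faithfully on $F$.

The Cauchy--Schwarz inequality gives $\|\kappa q\|\le f\,(\sum_n\|\gamma_nq\|^2)^{1/2}$, that is,
\be
\|\kappa\|\le f\,g_c . \label{cs}
\ee
To bound $f$, consider the hermitian element $\Lambda=W_{11}-W_{22}$, which acts on coloured fermions as $T^3\otimes\kappa$. For any triplet of generators $X'$, define a triplet ${\cal K}X'$ by taking $({\cal K}X')_1$ to be twice the colour-triplet part of $[\Lambda,X_1']$. By (\ref{inv}) the map ${\cal K}$ is hermitian, and
\be
(X_1,({\cal K}X)_1)=2(W_{11},\Lambda)=2\|W_{12}\|^2=f^2 .
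\ee
Hence ${\cal K}$ has an eigenvalue of at least $f^2$.

On the other hand, ${\cal K}$ acts on the three matrices of $X'$ as
\be
(h',k',\bar h')\ \longmapsto\ \Big(\kappa h',\ \tfrac12(\kappa k'+k'\kappa),\ \bar h'\kappa\Big). \label{Kact}
\ee
The first and last entries follow directly from (\ref{blocks}). For the middle one, $2[\Lambda,X_1']$ sends $e_2\otimes q$ to $\bar e^3\otimes k'\kappa q$ and $e_3\otimes q$ to $-\bar e^2\otimes\kappa k'q$, and the triplet part is the part antisymmetric in colour.

By faithfulness, an eigenvector of ${\cal K}$ has at least one nonzero matrix. Equation (\ref{Kact}) then shows that its eigenvalue is at most $\|\kappa\|$. Thus $f^2\le\|\kappa\|$, and (\ref{cs}) gives $\|\kappa\|\le g_c^2$. We conclude that {\it in any gauge theory with ordinary fermions, every normalized linear combination of colour-triplet vectors obeys}
\be
\|h\|\le\frac{g_c}{\sqrt2},\qquad \|\bar h\|\le\frac{g_c}{\sqrt2}. \label{hbound}
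\ee
Because (\ref{hbound}) holds for linear combinations, several LQs cannot add up to a larger coupling between a given quark and a given lepton.

\subsection{Theories with colour-sextet fermions}

Suppose now that there is no coloron, and allow fermions in the ${\bf6}$ and $\bar{\bf6}$ as well. Describe triplets and sextets as states with one and two quanta of bosonic oscillators $a_\alpha^\dagger$. Then $X_\alpha$ has an additional block $a_\alpha^\dagger\otimes p$ from triplets to sextets. It annihilates the sextets, since ${\bf3}\otimes{\bf6}={\bf8}\oplus{\bf10}$ and neither is present.

The matrix elements of $W_{12}=(g_s^2/2)\,a_1^\dagger a_2$ between triplets and between sextets give
\be
hh^\dagger+k^\dagger k-p^\dagger p=\frac{g_s^2}{2},\qquad pp^\dagger=\frac{g_s^2}{2}.
\ee
The sextet term in the first relation is negative, but the second relation limits its size. It follows that
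\be
\|h\|\le g_s . \label{hsextet}
\ee
This is (\ref{hbound}) with $g_c$ replaced by $\sqrt2g_s$.

\section{$B\to D^{(*)}\tau\bar\nu$ process}

\subsection{The amplitude required by the data}

Define
\be
x^2=\sum_l|\delta_{l\tau}+C_V^l|^2,\qquad s^2=\sum_l|C_S^l|^2,\qquad
I={\rm Re}\sum_l(\delta_{l\tau}+C_V^l)C_S^{l*}\le xs,
\ee
with coefficients evaluated at the $b$-quark scale. For $r_{D^{(*)}}=R_{D^{(*)}}/R_{D^{(*)}}^{\rm SM}$, the formulae of Ref.~\cite{IKW}, summed over neutrino flavours, are
\be
r_D=x^2+1.49\,I+1.01\,s^2,\qquad r_{D^*}=x^2+0.11\,I+0.04\,s^2 . \label{rates}
\ee
They imply
\be
1.38\,x^2=1.49\,r_{D^*}-0.11\,r_D+0.0515\,s^2,\qquad
r_D-r_{D^*}\le1.38\,xs+0.97\,s^2 . \label{xs}
\ee
Suppose $r_D\ge r_{D^*}$, and let $(\hat x,\hat s)$ solve (\ref{xs}) with equality. The first relation makes $x$ an increasing function of $s$, so the right-hand side of the second also increases with $s$. Every solution of (\ref{rates}) therefore has $s\ge\hat s$ and $x\ge\hat x$. The central values in (\ref{data}) give
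\be
\hat x=1.048,\qquad\hat s=0.068 ,
\ee
with an uncertainty of about $0.025$ on $\hat x$. We assume $\hat x>1$ from now on.

\subsection{Upper bound on the leptoquark mass}

Consider first any number of $U_1$ multiplets and ordinary fermions. Let $M$ be the smallest of their masses, and set
\be
\varepsilon=\frac{g_c^2v^2}{4VM^2},\qquad
{\cal A}=\frac{2M^2}{g_c^2}\sum_j\frac{h_{1j}|\tau\ra\la\tau|h_{1j}^\dagger}{M_j^2},
\ee
so that $C_V^\tau=\varepsilon\la c|{\cal A}|b\ra$. Equation (\ref{hbound}) states that
\be
\Big\|\sum_jw_jh_{1j}\Big\|^2\le\frac{g_c^2}{2}\sum_j|w_j|^2 \label{comb}
\ee
for all complex $w_j$. For a unit vector $|n\ra$, the choice $w_j=\la n|h_{1j}|\tau\ra^*$ gives $\sum_j|\la n|h_{1j}|\tau\ra|^2\le g_c^2/2$. Since $M_j\ge M$, this means $0\le{\cal A}\le1$. Equivalently,
\be
{\cal A}=\tfrac12(1+{\cal S}),\qquad\|{\cal S}\|\le1 . \label{Abound}
\ee

If lepton flavour is conserved, then $x=|1+C_V^\tau|\le1+\varepsilon(1+V)/2$. Combining this with $x\ge\hat x$ gives our main bound,
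\be
M\le\frac{g_c}{g_s}\,M_0,\qquad
M_0=g_sv\sqrt{\frac{1+V}{8V(\hat x-1)}}=2.04\ {\rm TeV}\,\sqrt{\frac{0.048}{\hat x-1}}\ , \label{main}
\ee
where we used $g_s=1.02$, its value near 2 TeV. Read in the other direction, (\ref{main}) says that $M>M_0$ requires colorons with
\be
g_G\ge g_s\sqrt{M^2/M_0^2-1}. \label{gG}
\ee

For arbitrary lepton flavour, apply (\ref{comb}) with $w_j=\la b|h_{1j}|\tau\ra^*/M_j^2$. This gives $\sum_l|C_V^l|^2\le\varepsilon^2\la b|{\cal A}|b\ra$. With $|c'\ra=|c\ra+\frac\varepsilon2|b\ra$, Eq.~(\ref{Abound}) then yields
\be
x^2\le1+2\varepsilon\,{\rm Re}\la c'|{\cal A}|b\ra
\le1+\varepsilon\big(\la c'|b\ra+\|c'\|\big)
=\Big(\frac\varepsilon2+\sqrt{1+\varepsilon V+\frac{\varepsilon^2}{4}}\,\Big)^2 .
\ee
Hence $\varepsilon\ge(x^2-1)/(x+V)$, which increases with $x$. The bounds (\ref{main}) and (\ref{gG}) therefore hold with $M_0$ replaced by $\eta M_0$, where
\be
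\eta=\sqrt{\frac{2(\hat x+V)}{(1+V)(1+\hat x)}}=1.011 .
\ee

The derivation used only (\ref{comb}). By (\ref{hsextet}), theories with sextet fermions and no coloron obey
\be
M\le\sqrt2\,M_0 , \label{main6}
\ee
again with an extra factor $\eta$ if lepton flavour is violated.

The method also covers $U_3$. Take lepton flavour to be conserved, let $M$ be the smallest $U_1$ or $U_3$ mass, and define ${\cal B}$ from $h_{3j}$ as ${\cal A}$ was defined from $h_{1j}$. Applying (\ref{hbound}) to the vectors of charge $2/3$ gives ${\cal A}+{\cal B}\le1$. The vectors of charge $5/3$ couple with strength $\sqrt2h_{3j}$ and give $2{\cal B}\le1$. Thus $-\frac12\le{\cal A}-{\cal B}\le1$, and $C_V^\tau=\varepsilon\la c|{\cal A}-{\cal B}|b\ra$ leads to $x\le1+\varepsilon(3+V)/4$. For $U_3$ alone, $x\le1+\varepsilon(1-V)/4$. The right-hand side of (\ref{main}) is multiplied by $1.21$ and $0.68$ in these two cases. We do not claim that these two factors are optimal.

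\subsection{Models that reach the bounds}

We now show that (\ref{main}) and (\ref{main6}) cannot be improved, even if $R_D$ and $R_{D^*}$ are both to be reproduced exactly together with $R_K=1$. We assume $\hat s\le1.9(\hat x-1)$, which the reference values satisfy.

The gauge group is $SU(4)\times SU(2)_L\times U(1)'$, with $Y=Y'+T$ and $T={\rm diag}(\frac16,\frac16,\frac16,-\frac12)$. The fields are listed in Table I. The fermions are three Pati--Salam families together with vector-like and neutral fields, so the anomalies cancel. The use of heavy leptons to detach $e$ and $\mu$ from the LQ, and of a large $b$--$s$ misalignment, follows Refs.~\cite{CCL,MFV,DDV}.

\begin{table}[h]
\caption{Field content under $SU(4)\times SU(2)_L\times U(1)'$. Each fermion has three copies, and $\psi_u,\psi_d$ are right-handed. The decuplets appear only in the second model.}
\begin{center}
\begin{tabular}{|c|c||c|c|}
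\hline
~Field~&~Representation~&~Field~&~Representation~\\ \hline\hline
$\psi_L$&$(4,2,0)$&$\ell_L,\ \ell_R$&$(1,2,-1/2)$\\
$\psi_u,\ \psi_d$&$(4,1,\pm1/2)$&$e_L,\ e_R$&$(1,1,-1)$\\
$\Psi_L,\ \Psi_R$&$(10,2,1/2)$&$N_L$&$(1,1,0)$\\ \hline
$\Omega$&$(4,1,1/2)$&$H$&$(1,2,1/2)$\\ \hline
\end{tabular}
\end{center}
\end{table}

{\it Ordinary fermions.} Let $|n\ra=(|b\ra+|c\ra)/\sqrt{2(1+V)}$, so that $\la c|n\ra=\la b|n\ra=\sqrt{(1+V)/2}$. With $Y_d$ and $Y_e$ diagonal, take
\begin{align}
-{\cal L}={}&\bar\psi_LY_u\tilde H\psi_u+\bar\psi_LY_dH\psi_d+\bar\ell_LY_eHe_R+\lambda_N\bar N_L^i\,\Omega^\dagger\psi_u^i\nonumber\\
&+\bar\ell_R^{\,i}\big(\lambda_L\Omega^\dagger\psi_L^i-m_Ln_i\ell_L^3\big)
+\bar e_L^{\,i}\big(\lambda_R\Omega^\dagger\psi_d^i-m_R\delta_{i3}e_R^3\big)+{\rm h.c.} \label{yuk}
\end{align}
The vacuum value $\la\Omega_4\ra=w$ gives $M=g_4w/\sqrt2$, with $g_4=g_s$. The light leptons are the null vectors of the mass terms in the second line. The electron and muon are pure $SU(4)$ singlets, while
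\be
h_1=\frac{g_4}{\sqrt2}\sin\theta_L\,|n\ra\la\tau|,\qquad
h_R^{b\tau}=\frac{g_4}{\sqrt2}\sin\theta_R,\qquad
\tan\theta_{L,R}=\frac{m_{L,R}}{\lambda_{L,R}\,w}. \label{coup}
\ee
The matrices $Y_{u,d,e}$ remain free to fit the charged fermion masses and the CKM matrix.

To obtain any $g_c>g_s$, add a factor $SU(3)'$ under which all fermions are neutral. Add also a real scalar $\Phi^a$ in the $(15,8)$ of $SU(4)\times SU(3)'$. The renormalizable potential
\be
\sum_{a,b}\big|[\Phi^a,\Phi^b]-iuf^{abc}\Phi^c\big|^2+\Big(\sum_a{\rm Tr}\,\Phi^a\Phi^a-4u^2\Big)^2
+\sum_a|\Phi^a\Omega|^2+(\Omega^\dagger\Omega-w^2)^2 \label{pot}
\ee
is minimized by $\Phi^a=uT^a$ and $\Omega_4=w$. Colour is then the diagonal subgroup, $g_s^{-2}=g_4^{-2}+g_3^{-2}$, and $g_c=g_4$. The couplings (\ref{coup}) are unchanged, and $M$ is still a free parameter.

Inserting (\ref{coup}) into (\ref{CV}) gives $C_V^\tau=\frac12\varepsilon(1+V)\sin^2\theta_L$. For any $M<(g_c/g_s)M_0$ we may choose $\sin\theta_L=g_sM/(g_cM_0)$. Then
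\be
C_V^\tau=\hat x-1,\qquad
C_S^\tau=-\sqrt{\frac{8}{1+V}}\,(\hat x-1)\,\frac{\sin\theta_R}{\sin\theta_L}. \label{sol}
\ee
As $\theta_R$ varies, $C_S^\tau$ covers all real values of modulus below $2.77(\hat x-1)$, and QCD running to the $b$ scale enlarges this interval. We can therefore set $C_S^\tau=\hat s$ at that scale, which reproduces $R_D$ and $R_{D^*}$ exactly.

The Lagrangian (\ref{yuk}) conserves baryon number and the three lepton flavours, with all heavy leptons carrying $\tau$ number. The neutral gauge bosons couple universally to the quark families. Only the electron and muon Yukawa couplings distinguish $e$ from $\mu$, so $R_K=R_{K^*}=1$ up to lepton-mass effects.

Thus {\it with ordinary fermions and conserved lepton flavour, a $U_1$ explanation of $R_D$, $R_{D^*}$ and $R_K=1$ exists for every $M<(g_c/g_s)M_0$ and for no $M>(g_c/g_s)M_0$.}

{\it Decuplet fermions.} Return to the model without $SU(3)'$, and add the symmetric tensors $\Psi_{L,R}$ with the family-universal terms
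\be
-\Delta{\cal L}=\bar\Psi_R^{i\,AB}\Big[\mu\,\Psi^i_{L\,AB}-\frac{\lambda_\Psi}{2}\big(\Omega_A\psi^i_{LB}+\Omega_B\psi^i_{LA}\big)\Big]+{\rm h.c.}
\ee
Under the SM group, $\Psi=(1,2,-\frac12)\oplus(3,2,\frac16)\oplus(6,2,\frac56)$. The sextet has mass $\mu$. The canonically normalized singlet and triplet are $\Psi_{44}$ and $\sqrt2\,\Psi_{\alpha4}$. Put $\rho=\lambda_\Psi w/\mu$. In the basis $(\psi_L,\Psi_L)$, the states that $\Delta{\cal L}$ leaves massless are
\be
q=\frac{(1,\ \rho/\sqrt2)}{\sqrt{1+\rho^2/2}},\qquad L'=\frac{(1,\ \rho)}{\sqrt{1+\rho^2}} .
\ee
The LQ generator connects singlet and triplet with strength $g_s/\sqrt2$ in the ${\bf4}$, and with strength $g_s$ in the ${\bf10}$. Its matrix element between $L'$ and $q$ is therefore $g_{10}/\sqrt2$, where
\be
g_{10}^2=g_s^2\,\frac{1+\rho^2}{1+\rho^2/2}.
\ee
This rises from $g_s^2$ to $2g_s^2$ as $\rho$ increases.

The light $\tau$ doublet is now a mixture of $n_iL'^i$ and $\ell_L^3$, with $\tan\theta_L=m_L\sqrt{1+\rho^2}/(\lambda_Lw)$. Equation (\ref{coup}) holds with $g_4$ replaced by $g_{10}$ in $h_1$. For any $M<\sqrt2M_0$ we choose $\rho$ so that $g_{10}M_0>g_sM$, and set $\sin\theta_L=g_sM/(g_{10}M_0)$. Then $C_V^\tau=\hat x-1$. The scalar coefficient in (\ref{sol}) is reduced by $g_s/g_{10}>1/\sqrt2$, so it still reaches $1.96(\hat x-1)>\hat s$. The symmetry arguments are unchanged. Hence (\ref{main6}) is also exact.

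For example, $M=2.5$ TeV is impossible at the reference values in every coloron-free theory with ordinary fermions and $U_1$ exchange. It is obtained here with $\rho=2$ and $\sin^2\theta_L=0.90$, and a sextet mass of $2.5$ TeV corresponds to $\lambda_\Psi=1.4$. The gauge group is the minimal one of Ref.~\cite{baker}. The LQ coupling exceeds $g_s$ because the light fermions do not lie purely in fundamentals. The $Z'$ is not lepton universal either, since it couples to $e$ and $\mu$ only through their $U(1)'$ charge.

\section{Mass of the coloron}

Equation (\ref{gG}) requires a coloron but does not say how heavy it may be. Consider a theory with ordinary fermions and a $U_1$ mass eigenstate of mass $M$, and write $g_U=\sqrt2\,\|h_1\|$. If this multiplet alone accounts for the excess, the argument of section IV B with $g_U$ in place of $g_c$ gives
\be
g_U\ge g_s\,M/M_0 . \label{gU}
\ee
Here and below, $M_0$ becomes $\eta M_0$ if lepton flavour is violated.

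We make one assumption about the scalar sector: {\it the scalar fields, including would-be Goldstone bosons, contain no $(6,1,4/3)$ multiplet.} Choose the octets in (\ref{fn}) to be mass eigenstates with masses $m_n$. Appendix A shows that, for any gauge group,
\be
\sum_nf_n^2m_n^2\le3f^2M^2 . \label{mass3}
\ee
If $M_G$ is the smallest coloron mass, the left-hand side is at least $(f^2-g_s^2)M_G^2$. Separating the gluon term in (\ref{sumrule}) and applying the Cauchy--Schwarz inequality to the rest gives $g_U^2\le g_s^2+g_G\sqrt{f^2-g_s^2}$. For $g_U>g_s$ it follows that
\be
M_G^2\le3M^2\Big[1+\frac{g_s^2\,g_G^2}{(g_U^2-g_s^2)^2}\Big]. \label{MGgen}
\ee

A stronger result holds if this $U_1$ and its antiparticle are the only gauge bosons that carry both colour and hypercharge. Appendix B shows that then $f\ge g_U$, and that the constant 3 in (\ref{mass3}) can be replaced by $9/4$. For $M>M_0$, Eq.~(\ref{gU}) gives
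\be
M_G\le\frac{3M}{2\sqrt{1-g_s^2/g_U^2}}\le\frac{3M}{2\sqrt{1-M_0^2/M^2}} . \label{MG}
\ee
The last expression depends only on the LQ mass and the measured excess. It is optimal. In the model with the potential (\ref{pot}) one has $f=g_4$, and $\la\Phi\ra$ lies in the entry of Table III that saturates the constant $9/4$. Both inequalities in (\ref{MG}) become equalities as $w/u\to0$ and $\sin\theta_L\to1$.

The assumption on the scalars cannot be dropped. Break $SU(4)\times SU(3)'$ with a scalar that is a symmetric tensor of rank $N$ in both the ${\bf4}$ and the $\bar{\bf3}$. In the notation of Appendix B, its vacuum value has $C_3=N(N+3)/3$ and $C_U=N/2$. When it dominates the breaking, Eq.~(\ref{ratio}) gives $M_G^2(1-g_s^2/g_4^2)=\frac12(N+3)M^2$, which is unbounded in $N$.

Table II evaluates the bounds for several sizes of the excess.

\begin{table}[h]
\caption{Bounds for conserved lepton flavour, with $g_s=1.02$. Columns two and three give the largest $U_1$ mass without a coloron, for ordinary fermions and with sextets. The last two columns evaluate (\ref{gG}) and (\ref{MG}) at $M=4$ TeV.}
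\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
~$\hat x-1$~&~$M_0$ (TeV)~&~$\sqrt2M_0$ (TeV)~&~minimum $g_G$~&~maximum $M_G$ (TeV)~\\ \hline\hline
0.020&3.16&4.47&0.79&9.8\\
0.030&2.58&3.65&1.21&7.9\\
0.048&2.04&2.89&1.72&7.0\\
0.070&1.69&2.39&2.19&6.6\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}

We have determined when $U_1$ exchange can reproduce $R_D$, $R_{D^*}$ and $R_K=1$ in a renormalizable theory, without choosing a gauge group. With ordinary fermions the LQ mass can range up to $(g_c/g_s)M_0$ and no further, however many LQs and heavy fermions are added. With sextet fermions and no coloron the endpoint is $\sqrt2M_0$, and the decuplet model reaches it.

A $U_1$ explanation of the excess therefore needs a LQ below $\eta M_0$, a coloron, or a fermion in a colour representation larger than the triplet. For the 2025 average the first option ends near $2.1$ TeV, close to the pair-production limit of $1.9$ TeV for decays purely into $b\tau$ \cite{atlas}. In the second option, with a single LQ multiplet, the coloron obeys (\ref{MG}) unless there is a colour-sextet scalar.

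These are tree-level results. Radiative corrections to the matching, which have been computed for the 4321 model \cite{NLO}, will shift the endpoints. Meson mixing, dineutrino decays and collider searches can only remove parameter space, so they do not weaken the upper bounds. They do constrain the extremal models. In particular, $B_s$ mixing calls for heavy lepton doublets near the TeV scale, as in \cite{MFV}. We have not shown that these models pass all such constraints, and for the decuplet model that requires a separate study.

\appendix

\section{Proof of the mass sum rule}

Write all scalars as real fields, so that the generators are imaginary antisymmetric matrices. Let $\phi$ be the SM-invariant vacuum value and $\la A\ra=\phi^TA\phi$. The gauge boson mass matrix is $\la t_At_B\ra$. Define
\be
{\cal Q}(A)=4M^2\|A\|^2-3\|A\phi\|^2 .
\ee

Let $P$ and $P'$ be hermitian generators that are eigenvectors of the mass matrix with eigenvalue $M^2$, and let $J=[P,P']$. Transposition gives $\la PJP'\ra=-\la P'JP\ra$. The eigenvalue equation and (\ref{inv}) then give
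\be
2\la PJP'\ra=\la[P,J]P'\ra+\la J^2\ra+\la[J,P']P\ra=2M^2\|J\|^2-\|J\phi\|^2 .
\ee
We also have $\la PJP'\ra=\la P^2P'^2\ra-\la PP'PP'\ra$ and $\|\{P,P'\}\phi\|^2-\|J\phi\|^2=4\la PP'PP'\ra$. Therefore
\be
4\,(P^2\phi,P'^2\phi)-\|\{P,P'\}\phi\|^2={\cal Q}(J). \label{ghw}
\ee
This is the equal-mass form of the sum rule for longitudinal vector boson scattering \cite{unit,GHW}.

The vector $\{X_\alpha,X_\beta\}\phi$ transforms as $(6,1,4/3)$. By assumption it vanishes, and so does its conjugate. Separate the singlet and octet parts of the remaining objects,
\be
S_{\alpha\beta}\equiv\{X_\alpha,X_\beta^\dagger\}\phi=\delta_{\alpha\beta}\,\sigma+{\rm octet},\qquad
W_{\alpha\beta}=\delta_{\alpha\beta}\,Z+{\rm octet},
\ee
and put $\zeta=\|S_{12}\|^2$ and $\Delta=[X_1,X_2]$. Colour invariance gives
\be
\|S_{11}\|^2=\|\sigma\|^2+\tfrac23\zeta,\qquad(S_{11},S_{22})=\|\sigma\|^2-\tfrac13\zeta .
\ee
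The same relations hold for $W_{\alpha\beta}$, both for the norm and for ${\cal Q}$.

First take $P=X_1+X_1^\dagger$ and $P'=i(X_1-X_1^\dagger)$. Then $P^2\phi=P'^2\phi=S_{11}$, $\{P,P'\}\phi=0$ and $J=-2iW_{11}$. Equation (\ref{ghw}) becomes
\be
\|\sigma\|^2+\tfrac23\zeta={\cal Q}(Z)+\tfrac23{\cal Q}(W_{12}). \label{e1}
\ee
Next keep $P$ and take $P'=X_2+X_2^\dagger$. Then $\{P,P'\}\phi=S_{12}+S_{21}$ and $J=W_{12}-W_{21}+\Delta-\Delta^\dagger$. In each sum the terms have different SM weights, so there are no cross terms. Hence
\be
2\|\sigma\|^2-\tfrac53\zeta={\cal Q}(W_{12})+{\cal Q}(\Delta). \label{e2}
\ee
Adding $\frac52$ times (\ref{e1}) to (\ref{e2}) removes the octet scalars:
\be
\tfrac83{\cal Q}(W_{12})+\tfrac52{\cal Q}(Z)+{\cal Q}(\Delta)=\tfrac92\|\sigma\|^2\ge0 . \label{e3}
\ee
The Jacobi identity and (\ref{inv}) give
\be
\|\Delta\|^2=\|W_{12}\|^2-(W_{11},W_{22})=\tfrac43\|W_{12}\|^2-\|Z\|^2 .
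\ee
Using this to eliminate $\|Z\|^2$ from (\ref{e3}), we find
\be
8\|W_{12}\phi\|^2+\tfrac{15}2\|Z\phi\|^2+3\|\Delta\phi\|^2+6M^2\|\Delta\|^2\le24M^2\|W_{12}\|^2 .
\ee
Since $\|W_{12}\phi\|^2=\frac12\sum_nf_n^2m_n^2$ and $\|W_{12}\|^2=\frac12f^2$, keeping only the first term proves (\ref{mass3}).

\section{The case of a single leptoquark multiplet}

Suppose that $X_\alpha$ and $X_\alpha^\dagger$ span all generators with both colour and hypercharge. Then $[X_\alpha,X_\beta]=0$. The element $[W_{\alpha\beta},X_\gamma]$ lies in the span of the $X$'s, and it is symmetric in $\alpha,\gamma$ by the Jacobi identity. Colour covariance and $(X_1,[W_{12},X_2])=f^2/2$ fix it to be
\be
[W_{\alpha\beta},X_\gamma]=\frac{f^2}{2}\big(\delta_{\alpha\beta}X_\gamma+\delta_{\gamma\beta}X_\alpha\big).
\ee
These are the relations of $X_\alpha=fE_{\alpha4}/\sqrt2$, where $E_{AB}$ are $4\times4$ matrix units. The LQs thus generate an $su(4)$ subalgebra, whatever $\mathfrak g$ is.

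The $su(3)$ inside this $su(4)$ acts on ordinary triplet fermions as $T^a\otimes\kappa/f^2$. Its commutation relations force $\kappa/f^2$ to be a projector. Hence $\|\kappa\|\le f^2$, and (\ref{sumrule}) gives $g_U\le f$.

Let $C_4$ and $C_3$ be the quadratic Casimir operators of these two subalgebras, and let $T$ be the $su(4)$ generator defined in section IV C. Set
\be
C_U=\tfrac12\sum_\alpha\{E_{\alpha4},E_{4\alpha}\}=C_4-C_3-\tfrac32T^2\ge0 .
\ee
Because $\phi$ is real and colour invariant, $M^2=f^2\la C_U\ra/6$ and $\|W_{12}\phi\|^2=f^4\la C_3\ra/16$. Therefore
\be
\frac{\sum_nf_n^2m_n^2}{f^2M^2}=\frac34\,\frac{\la C_3\ra}{\la C_U\ra}. \label{ratio}
\ee

The absence of a $(6,1,4/3)$ scalar now gives $X_\alpha X_\beta\phi=X_\alpha^\dagger X_\beta^\dagger\phi=0$. Decompose $\phi$ by $su(4)$ representation and by eigenvalue of $T$. Each component $\chi$ satisfies the same equations, since $X_\alpha$ preserves the representation and raises $T$ by one step of $2/3$.

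By the Poincar\'e--Birkhoff--Witt theorem, products of $su(4)$ generators can be ordered with all $X$'s on the right, or with all $X^\dagger$'s on the right. The representation generated by $\chi$ therefore has no eigenvalue of $T$ more than one step from that of $\chi$. An irreducible representation with Dynkin labels $(a_1,a_2,a_3)$ has $a_1+a_2+a_3+1$ eigenvalues of $T$. Thus $a_1+a_2+a_3\le2$, and in the case of equality $\chi$ has the middle eigenvalue. Table III lists all possibilities with $C_3\ne0$, up to conjugation.

\begin{table}[h]
\caption{Components with $C_3\neq0$ that can occur in $\phi$.}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
~$su(4)$~&${\bf4}$&${\bf6}$&${\bf10}$&${\bf15}$&${\bf20}$&${\bf20}$&${\bf20'}$\\
$su(3)$&${\bf3}$&${\bf3}$&${\bf3}$&${\bf8}$&${\bf6}$&$\bar{\bf3}$&${\bf8}$\\ \hline\hline
$C_4$&~$15/8$~&$5/2$&$9/2$&~$4$~&$39/8$&$39/8$&~$6$~\\
$C_3$&$4/3$&$4/3$&$4/3$&$3$&$10/3$&$4/3$&$3$\\
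$T$&$1/6$&~$-1/3$~&~$-1/3$~&$0$&~$-1/6$~&~$-1/6$~&$0$\\
$C_U$&$1/2$&$1$&$3$&$1$&$3/2$&$7/2$&$3$\\ \hline
~$C_3/C_U$~&$8/3$&$4/3$&$4/9$&$3$&$20/9$&$8/21$&$1$\\ \hline
\end{tabular}
\end{center}
\end{table}

Every entry satisfies $C_3\le3C_U$, and so do the components with $C_3=0$. The ratio (\ref{ratio}) is therefore at most $9/4$, with equality for the octet in the ${\bf15}$.

\end{document}
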